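\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim.}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\on}{\operatorname}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title{Sharp boundedness of toric foliations}
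\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal order of the volume and of the Picard number of $\delta$-lc toric Fano adjoint foliated structures, jointly in $\delta$ and the adjoint parameter, in every dimension and rank, and we estimate the number of ambient varieties.
We also find the exact range in which boundedness with two adjoint parameters holds, and we prove the volume bound for all foliated surfaces.
\end{abstract}
\maketitle

\section{Introduction}
A foliation $\cF$ on a variety $X$ is often easier to study through the divisors
\[K_t=tK_\cF+(1-t)K_X+\Delta,\qquad 0\leq t<1,\]
than through $K_\cF$ alone.
Several theorems of classical birational geometry that fail for $K_\cF$ hold for $K_t$.
One example is the boundedness of Fano varieties with mild singularities \cite{BB93,Bir21}.
Chang and Chen \cite[Question 1.2]{CC25} asked whether the $\delta$-lc adjoint foliated structures with $-K_t$ ample are bounded, and they proved this in the toric case for each fixed $t$ \cite[Theorem 4.5]{CC25}.
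Cascini, Han, Liu, Meng, Spicer, Svaldi, and Xie \cite[Theorem B]{CHL25} then proved boundedness for algebraically integrable lc foliations on arbitrary $\varepsilon$-lc varieties, when $\varepsilon\leq t\leq1-\varepsilon$.

Both results are qualitative, and neither describes what happens as $t$ approaches $1$.

\begin{question}
How large can a $\delta$-lc Fano adjoint foliated structure be, and how many ambient varieties are there, in terms of $\delta$, $t$, and the rank of $\cF$?
\end{question}

For ordinary $\varepsilon$-lc toric Fano varieties of dimension $n$, the largest volume has order $\varepsilon^{-(2^n-n-1)}$ by the work of Ambro and Zou \cite{Amb16,Zou24}; see \cite{JZ24,BDY26} for non-toric varieties.
A toric $K_t$ may be viewed as the log canonical divisor of a $\delta(1-t)$-lc pair, but this forgets the foliation and gives the wrong power of $1-t$.
We find the right one.

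Fix $n\geq2$, $0\leq r<n$, $\delta\in(0,1]$, and $t\in[0,1)$, and set
\[
\Theta=\delta^{-(2^n-n-1)}(1-t)^{\,n-2^{n-1}+2^{n-r-1}},\qquad
\Omega=\delta^{-(2^n-1)}(1-t)^{-(2^n-2^{n-r}-r)}.
\]
The case $\cF=\cT_X$ is equivalent to $r=t=0$.
Throughout, $x\lesssim y$ and $x=O(y)$ mean that $x\leq Cy$ for a constant $C$ depending \emph{only on $n$}.
We write $x\asymp y$ if $x\lesssim y\lesssim x$.

\begin{theorem}[Theorem~\ref{thm:volume}]\label{intro:volume}
Let $\cF$ be a toric foliation of rank $r$ on a projective toric variety $X$ of dimension $n$, and let $\Delta$ be any effective $\bR$-divisor.
If $(X,\cF,\Delta,t)$ is $\delta$-lc and $-K_t$ is nef, then $(-K_t)^n\lesssim\Theta$.
For every $n,r,\delta,t$ there is an example with $\Delta=0$, $-K_t$ ample, and $(-K_t)^n\asymp\Theta$.
\end{theorem}

Thus, for $0<r<n$ and fixed $\delta$, the volume is bounded independently of $t$ exactly when $n\leq3$ or $(n,r)=(4,1)$.

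Our main theorem is a quantitative form of the finiteness theorem of Chang and Chen.
Let $\cX$ be the set of isomorphism classes of the varieties $X$ satisfying the hypotheses of Theorem~\ref{intro:volume} for some $\cF$ and $\Delta$.
Let $\cX'$ be the same set taken up to toric isomorphism in codimension one.
Equivalently, $\cX'$ consists of the sets of rays of their fans, up to $\on{GL}_n(\bZ)$.

\begin{theorem}[Theorem~\ref{thm:count}]
If $\delta\leq\frac18$, then
\[
\max_{X\in\cX}\on{rank}\on{Cl}(X)\asymp\Omega,\qquad
\log\#\cX'\asymp\Omega,\qquad
\Omega\lesssim\log\#\cX\lesssim\Omega\log\frac2{1-t}.
\]
The upper bounds hold for all $\delta\in(0,1]$.
The lower bounds are attained with $X$ $\bQ$-factorial, $\Delta$ torus-invariant, and $-K_t$ ample.
\end{theorem}

In \cite[Theorem 4.5]{CC25}, ampleness and $\delta$-log canonicity are imposed at two independent parameters $t_1$ and $t_2$.
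When $\Delta\neq0$ and $t_1>t_2$, that statement needs a restriction, which we determine exactly.

\begin{theorem}[Theorem~\ref{thm:range}]
Let $t_1,t_2\in[0,1)$.
Consider the toric $(X,\cF)$ of dimension $n$ and rank $r$ admitting a torus-invariant $\Delta\geq0$ such that $-K_{t_1}$ is ample and $(X,\cF,\Delta,t_2)$ is $\delta$-lc.
They form a bounded set if and only if $1-t_1>(1-\delta)(1-t_2)$.
\end{theorem}

Finally, in dimension two the volume bound needs neither a torus action nor algebraic integrability.

\begin{theorem}[Theorem~\ref{thm:surface}]
Let $\cF$ be any foliation of rank one on a normal projective surface $X$.
If $(X,\cF,\Delta,t)$ is $\delta$-lc and $-K_t$ is nef, then $K_t^2\leq256(1-t)/\delta$.
\end{theorem}

We do not know whether $(-K_t)^n\lesssim\Theta$ holds for non-toric foliations when $n\geq3$, nor whether the factor $\log\frac2{1-t}$ in the bound for $\log\#\cX$ is necessary.

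\section{Preliminaries}
We work over $\bC$ and write $\tau=1-t$.

\subsection{Toric foliations}
We use the notation of \cite{CLS11}.
Let $N\simeq\bZ^n$ have dual lattice $M$, and let $X=X_\Sigma$ be a projective toric variety.
A ray $\rho\in\Sigma(1)$ has a primitive generator $v_\rho$ and defines a divisor $D_\rho$.
More generally, a primitive $v\in N$ defines a divisor $D_v$ over $X$.

The support function $\phi_D$ of a torus-invariant $\bR$-Cartier divisor $D$ is linear on each cone and satisfies $\phi_D(v_\rho)=-\on{mult}_{D_\rho}D$.
We use the word \emph{convex} in its usual sense, which is opposite to that of \cite{CLS11}.
Then $-D$ is nef (resp.\ ample) if and only if $\phi_D$ is convex (resp.\ strictly convex with respect to $\Sigma$).
In that case $(-D)^n=n!\on{vol}(P_{\phi_D})$, where
\[P_\phi=\{m\in M_\bR\mid m(v)\geq-\phi(v)\text{ for all }v\in N_\bR\}.\]

By \cite[Section 3]{CC23}, the toric foliations of rank $r$ are the foliations $\cF_W$ given by the $r$-dimensional subspaces $W\subseteq N_\bC$.
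The divisor $D_v$ is non-invariant exactly when $v\in W$.
We always use the representatives $K_X=-\sum_\rho D_\rho$ and $K_{\cF_W}=-\sum_{\rho\subseteq W}D_\rho$.

\subsection{Geometry of numbers}
A \emph{gauge} is a convex, positively homogeneous function $\psi\colon N_\bR\to\bR$ that is positive away from the origin.
Its associated norm is $\|v\|=\psi(v)+\psi(-v)$.

The next lemma is a coordinate-free version of the approximation argument for simplices in \cite{Hen83,LZ91,Ave12,Amb16}.

\begin{lemma}\label{lem:minkowski}
Let $u_1,\ldots,u_k\in N$ be linearly independent, and let $\psi$ be a gauge with $\psi\geq\varepsilon>0$ on the non-zero points of $\bigoplus\bZ u_i$.
Then every $z\in\bigoplus\bR u_i$ satisfies
\[\psi(-z)\leq k^{k+1}\,\psi(z)\prod_{i=1}^k\frac{\|u_i\|}{\varepsilon}.\]
\end{lemma}
\begin{proof}
Let $z=\sum z_iu_i\neq0$ and choose $j$ maximizing $|z_j|\|u_j\|$, so that $\psi(-z)\leq k|z_j|\|u_j\|$.
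Consider the symmetric parallelepiped
\[\Big\{sz+\sum_{i\neq j}s_iu_i\ \Big|\ |s|<\frac{\varepsilon}{k\psi(z)},\ |s_i|<\frac{\varepsilon}{k\|u_i\|}\Big\}.\]
Its points with $s\geq0$ have $\psi<\varepsilon$.
By symmetry, it contains no non-zero point of $\bigoplus\bZ u_i$.
Minkowski's convex body theorem gives
$|z_j|(\varepsilon/k)^k\leq\psi(z)\prod_{i\neq j}\|u_i\|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:flat}
There is $\kappa\geq1$, depending only on $n$, with the following property.
If $\psi$ is a gauge with $\psi\geq1$ on $N\setminus\{0\}$, then some $m\in M\setminus\{0\}$ satisfies $|m(v)|\leq\kappa\psi(v)$ for all $v\in N_\bR$.
\end{lemma}
\begin{proof}
Let $Q=\{\psi\leq1\}$ and $e\in N\setminus2N$.
The convex body $\frac12(Q-e)$ has no interior lattice point.
By Khinchine's flatness theorem (see \cite{KL88}), its width with respect to some non-zero $m\in M$ is bounded in terms of $n$.
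Since $0\in Q$, this bounds $|m|$ on $Q$.
\end{proof}

We also use three known facts about a lattice polytope $Q$ of dimension $d$ with $1\leq d\leq n$.
Here $\on{Vol}$ is the normalized volume in the affine span of $Q$.
\begin{itemize}
\item[(P1)] $\on{Vol}(Q)\leq\#(dQ\cap N)$.
This holds because the coefficients of the $h^*$-polynomial are non-negative \cite{Sta80} and have sum $\on{Vol}(Q)$.
\item[(P2)] $Q$ has $O(\on{Vol}(Q)^{(d-1)/(d+1)})$ vertices \cite{And63}.
\item[(P3)] A regular triangulation of a finite point set with convex hull $Q$ is determined by its GKZ vector \cite[Chapter 7, Theorem 1.7]{GKZ94}.
The entry of this vector at a point $v$ is the total normalized volume of the maximal simplices having $v$ as a vertex.
\end{itemize}

\subsection{Weighted Sylvester sequences}\label{sec:sylvester}
Our examples use a weighted form of the simplices in \cite{LZ91,Amb16}.
Given positive integers $c_1,\ldots,c_k$, define
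\[S_0=1,\qquad s_i=c_iS_{i-1}+1,\qquad S_i=S_{i-1}s_i,\qquad S=S_k.\]
The $s_i$ are increasing and pairwise coprime.
From $c_i/s_i=1/S_{i-1}-1/S_i$ and $S_i\geq c_iS_{i-1}^2$ we get
\begin{equation}\label{eq:sylvester}
\sum_{i=1}^k\frac{c_i}{s_i}=1-\frac1S,\qquad S_j\geq\prod_{i=1}^jc_i^{2^{j-i}}.
\end{equation}
Let $e_1,\ldots,e_k$ be the standard basis of $\bZ^k$, and let $e_0=-\sum(S/s_i)e_i$, which is primitive.
For $y\in\bR^k$, put
\[\ell(y)=\sum c_iy_i,\qquad\lambda(y)=\max\{0,-s_1y_1,\ldots,-s_ky_k\},\qquad g=\ell+\lambda.\]
With $z_i=s_iy_i+\lambda(y)\geq0$, we have
\begin{equation}\label{eq:g}
y=\frac{\lambda(y)}Se_0+\sum\frac{z_i}{s_i}e_i,\qquad
g(y)=\frac{\lambda(y)}S+\sum\frac{c_iz_i}{s_i}.
\end{equation}
Hence $g$ is a gauge, it is linear on the cones of the complete fan with rays $e_0,\ldots,e_k$, and it satisfies $g(e_0)=1$ and $g(e_i)=c_i$.
Since $g$ takes integer values on $\bZ^k$, we have $g\geq1$ on $\bZ^k\setminus\{0\}$.

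\section{Adjoint foliated structures}
In this section, we translate our hypotheses into conditions on a gauge.
The conventions are those of \cite[Section 3]{CC25}.

An \emph{adjoint foliated structure} $(X,\cF,\Delta,t)$ consists of a normal projective variety, a foliation, an effective $\bR$-divisor, and a parameter, such that $K_t$ is $\bR$-Cartier.
For a birational morphism $\pi\colon Y\to X$, write
\[tK_{\pi^{-1}\cF}+\tau K_Y+\Delta_Y=\pi^*K_t.\]
For a prime divisor $E\subseteq Y$, let $\iota(E)=0$ if $E$ is invariant under $\pi^{-1}\cF$, and $\iota(E)=1$ otherwise.
The \emph{adjoint log discrepancy} is $a(E)=\tau+t\iota(E)-\on{mult}_E\Delta_Y$.
The structure is \emph{$\delta$-lc} if $a(E)\geq\delta(\tau+t\iota(E))$ for every $E$, exceptional or not.

For $\cF=\cF_W$ and $v\in N$, put $\omega(v)=1$ if $v\in W$ and $\omega(v)=\tau$ otherwise.
The following criterion is due to Chang and Chen; we include a short direct proof.

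\begin{lemma}[{\cite[Lemma 3.4]{CC25}}]\label{lem:criterion}
Suppose that $\Delta$ is torus-invariant, and let $\phi=\phi_{K_t}$.
Then $(X_\Sigma,\cF_W,\Delta,t)$ is $\delta$-lc if and only if $\phi\geq\delta\omega$ on $N\setminus\{0\}$.
\end{lemma}
\begin{proof}
The condition is necessary because $a(D_v)=\phi(v)$.
For the converse, let $E\subseteq Y$ be a divisor over $X$, with local ring $\cO$ and uniformizer $x$.
Define $v\in N$ by $m(v)=\on{ord}_E\chi^m$.
Pairing vector fields with the forms $d\log\chi^m$ gives maps of free $\cO$-modules
\[\cT_Y(-\log E)\to N\otimes\cO,\qquad \pi^{-1}\cF\cap\cT_Y(-\log E)\to W\otimes\cO.\]
Let $\alpha,\beta\in\bZ_{\geq0}$ be the orders of their determinants.
The coefficients of $E$ in $K_Y$ and $K_{\pi^{-1}\cF}$ are $\alpha-1$ and $\beta-\iota(E)$.
Therefore $a(E)=\phi(v)+\tau\alpha+t\beta$.

If $\partial$ is a regular vector field with $\partial x=1$, then $x\partial$ belongs to a basis of $\cT_Y(-\log E)$, and its image modulo $x$ is $v$.
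So $\alpha\geq1$ or $v\neq0$, and in both cases $a(E)\geq\delta\tau$.
Now let $E$ be non-invariant, and choose $\partial$ in the foliation.
If $\beta=0$, then $v\in W\setminus\{0\}$, so $a(E)\geq\delta$.
If $\beta\geq1$, then $\alpha\geq1$ as well, since the second map is the restriction of the first to a direct summand.
In this case $a(E)\geq1$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $(X_\Sigma,\cF_W,\Delta,t)$ be $\delta$-lc with $-K_t$ nef, where $\Delta$ need not be torus-invariant.
Then there is a gauge $\psi$ such that:
\begin{enumerate}
\item $\psi\geq1$ on $N\setminus\{0\}$, and $\psi\geq1/\tau$ on $(W\cap N)\setminus\{0\}$;
\item $\psi(v_\rho)\leq1/\delta$ if $v_\rho\notin W$, and $\psi(v_\rho)\leq1/(\delta\tau)$ if $v_\rho\in W$;
\item $(-K_t)^n\leq n!\,(\delta\tau)^n\on{vol}(P_\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose Laurent polynomials $f_j$ and numbers $d_j>0$ such that $K_t-\sum d_j\on{div}(f_j)$ is torus-invariant.
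Its support function $\phi_0$ is convex.
Hence so is
\[\phi(v)=\phi_0(v)-\sum_jd_j\min\{m(v)\mid\chi^m\text{ occurs in }f_j\}.\]
For primitive $v$, the minimum equals $\on{ord}_{D_v}f_j$, so $\phi(v)=a(D_v)$.
Thus $\phi\geq\delta\omega$ on $N\setminus\{0\}$, and $\phi(v_\rho)\leq\omega(v_\rho)$ because $\Delta\geq0$.
As $\phi$ is linear on the cones of a rational fan, it is a gauge.
If $\chi^{m_j}$ occurs in $f_j$, then $P_{\phi_0}+\sum d_jm_j\subseteq P_\phi$.
So $\psi=\phi/(\delta\tau)$ has all three properties.
\end{proof}

\section{Volumes of Fano adjoint foliated structures}
In this section, we prove the volume bound.
We first construct the examples that attain it.

\begin{example}[Large volume]\label{ex:volume}
Let $a=\lfloor1/\delta\rfloor$ and $b=\lfloor1/(\delta\tau)\rfloor$.
In Section~\ref{sec:sylvester}, take $k=n$, with $c_i=b$ for $2\leq i\leq r+1$ and $c_i=a$ for the other indices.
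The fan with rays $e_0,\ldots,e_n$ defines
\[X=\bP(1,S/s_1,\ldots,S/s_n).\]
Let $W=\on{Span}_\bC(e_2,\ldots,e_{r+1})$ and $\Delta=0$.
Then $-K_t$ is ample.
The function $\phi=\phi_{K_t}$ satisfies $\phi\geq\delta\tau g$ on the rays, and hence everywhere.
In particular, $\phi\geq\delta\tau$ on $N\setminus\{0\}$.

Let $0\neq y\in W\cap N$.
If $\lambda(y)=0$, then all $y_i\geq0$ and $\phi(y)=\sum y_i\geq1$.
Otherwise, as $y_1=0$, we have $z_1=\lambda(y)\geq s_2>bs_1$.
Then \eqref{eq:g} gives $g(y)>ab$, so $g(y)\geq b+1$ and $\phi(y)>1$.
By Lemma~\ref{lem:criterion}, the structure is $\delta$-lc.

By \eqref{eq:sylvester}, $P_g$ is a translate of $\on{conv}(0,s_1e_1^*,\ldots,s_ne_n^*)$.
Since $P_\phi\supseteq\delta\tau P_g$, we obtain
\[(-K_t)^n\geq(\delta\tau)^nS\gtrsim(\delta\tau)^n\,\delta^{-(2^n-1)}\tau^{-(2^{n-1}-2^{n-r-1})}=\Theta.\]

For $n=2$, $r=1$, and $\delta=1$, the surface is $\bP(1,2,2b+1)$ with $b=\lfloor1/\tau\rfloor$.
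So \cite[Question 1.2]{CC25} has a negative answer if $t$ is allowed to vary.
\end{example}

\begin{theorem}\label{thm:volume}
Let $(X_\Sigma,\cF_W,\Delta,t)$ be $\delta$-lc, of dimension $n$ and rank $r<n$, with $-K_t$ nef.
Then $(-K_t)^n\lesssim\Theta$.
This order is attained for all $n,r,\delta,t$, with $\Delta=0$ and $-K_t$ ample.
\end{theorem}
\begin{proof}
The last assertion is Example~\ref{ex:volume}.
For the upper bound, let $\psi$ be as in Lemma~\ref{lem:gauge}.

\begin{claim}
There are linearly independent ray generators $u_1,\ldots,u_n$ such that the products $\Pi_k=\prod_{i\leq k}\|u_i\|$ satisfy
\begin{equation}\label{eq:recursion}
\Pi_{k+1}\lesssim\psi(u_{k+1})\,\varepsilon_k^{-k}\,\Pi_k^2\qquad(0\leq k<n).
\end{equation}
Here $\varepsilon_k=1/\tau$ if $u_1,\ldots,u_k\in W$, and $\varepsilon_k=1$ otherwise.
\end{claim}
\begin{claimproof}
Suppose that $u_1,\ldots,u_k$ have been chosen, and let $U$ be their real span.
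Take a ray generator outside $U$ and write its negative as a non-negative combination of at most $n$ ray generators.
After discarding the terms in $U$, we obtain
\[z=\sum_{\rho\in I}\gamma_\rho v_\rho\in U,\qquad\gamma_\rho>0,\quad v_\rho\notin U,\quad1\leq\#I\leq n+1.\]
Let $u_{k+1}$ be a generator in this sum for which $\gamma_\rho\psi(v_\rho)$ is largest, and rescale so that its coefficient is $1$.
Then $\psi(z)\leq(n+1)\psi(u_{k+1})$.
Moreover, $-u_{k+1}$ is the sum of $-z$ and the remaining terms, so
\[\|u_{k+1}\|\leq\psi(-z)+(n+1)\psi(u_{k+1}).\]
By Lemma~\ref{lem:gauge}(1), we have $\varepsilon_k^{-k}\Pi_k\geq1$, and Lemma~\ref{lem:minkowski} applies with $\varepsilon=\varepsilon_k$.
(For $k=0$ we simply have $z=0$.)
Hence $\|u_{k+1}\|\lesssim\psi(u_{k+1})\varepsilon_k^{-k}\Pi_k$, which is \eqref{eq:recursion}.
\end{claimproof}

Put $\iota_i=1$ if $u_i\in W$ and $\iota_i=0$ otherwise.
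Then $\psi(u_i)\leq\delta^{-1}\tau^{-\iota_i}$, and $\sum\iota_i\leq r<n$ by linear independence.
Let $p\geq0$ be such that $u_1,\ldots,u_p\in W$ and $u_{p+1}\notin W$.

For $k<p$, \eqref{eq:recursion} gives $\tau^{k+1}\Pi_{k+1}\lesssim\delta^{-1}(\tau^k\Pi_k)^2$.
Thus $\tau^p\Pi_p\lesssim\delta^{-(2^p-1)}$, and the step $k=p$ yields
\[\Pi_{p+1}\lesssim\delta^{-1}\tau^p\Pi_p^2\lesssim\delta^{-(2^{p+1}-1)}\tau^{-p}.\]
For $k>p$, we have $\Pi_{k+1}\lesssim\delta^{-1}\tau^{-\iota_{k+1}}\Pi_k^2$.
Therefore $\Pi_n\lesssim\delta^{-(2^n-1)}\tau^{-e}$, where
\[e=p\,2^{n-p-1}+\sum_{i=p+2}^n\iota_i2^{n-i}
\leq(p+1)2^{n-p-1}-2^{n-r-1}\leq2^{n-1}-2^{n-r-1}.\]
The first inequality holds because at most $r-p$ terms of the sum are non-zero, and the second because $p+1\leq2^p$.

The width of $P_\psi$ with respect to $u_i$ is at most $\|u_i\|$, and $|\det(u_1,\ldots,u_n)|\geq1$.
So $\on{vol}(P_\psi)\leq\Pi_n$, and Lemma~\ref{lem:gauge}(3) gives $(-K_t)^n\lesssim\Theta$.
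\end{proof}

\section{The number of Fano adjoint foliated structures}
In this section, we bound the number of rays and then count the fans.
For real numbers $1\leq a\leq b$, set
\[\Phi_{n,r}(a,b)=a^{2^n-1}(b/a)^{2^n-2^{n-r}-r},\]
so that $\Omega=\Phi_{n,r}(1/\delta,1/(\delta\tau))$.

\begin{example}[Many rays]\label{ex:rays}
Let $\delta\leq\frac18$, $a=\lfloor1/(4\delta)\rfloor$, and $b=\lfloor1/(4\delta\tau)\rfloor$.
Then $2\leq a\leq b$ and $b\geq1/\tau$.
In Section~\ref{sec:sylvester}, take $k=n-1$, with $c_i=b$ for $i\leq r$ and $c_i=a$ for $i>r$.
For $N=\bZ^{n-1}\oplus\bZ$, define
\[\psi(y,h)=\ell(y)+\max\{\lambda(y),|h|\}.\]
We have $\psi(y,h)\geq g(y)$ and $\psi(0,h)=|h|$.
So $\psi$ is a gauge, and it takes positive integer values on $N\setminus\{0\}$.

Let $W$ be spanned by the vectors $w_i=(e_i,2b)$ for $1\leq i\leq r$.
A non-zero point of $W\cap N$ has the form $(y,2\ell(y))$ with $\ell(y)\in b\bZ$.
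If $\ell(y)\neq0$, then $\psi\geq|\ell(y)|\geq b$ at this point.
If $\ell(y)=0$, then some $y_i$ is negative and $\psi\geq s_1>b$.
Hence $\psi\geq1/\tau$ on $(W\cap N)\setminus\{0\}$.

Let $A_0$ consist of $w_1,\ldots,w_r$, the vectors $(e_i,0)$ for $i=0$ and for $r<i<n$, and $(0,\pm1)$.
These $n+2$ primitive vectors generate $N_\bR$ as a cone.
We have $\psi(w_i)=3b$, and $\psi\leq a$ on the rest of $A_0$.
Let $A_1$ be the set of primitive $(y,h)\in N$ with $\lambda(y)>0$ and $2a<\psi(y,h)\leq3a$.
It is disjoint from $A_0$.

\begin{claim}
$\#A_1\gtrsim\Omega$.
\end{claim}
\begin{claimproof}
Choose an integer $j$ with $2a<j\leq3a$, put $z_1=0$, and choose integers $0\leq z_i<aS_{i-1}/n$ for $2\leq i\leq n-1$.
Then $\sigma=\sum c_iz_i/s_i<a$.
By the Chinese remainder theorem, there is an integer $\mu$ for which all $y_i=(z_i-\mu)/s_i$ are integers.
The number $\ell(y)+\mu=\sigma+\mu/S$ is an integer.
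After adding a multiple of $S$ to $\mu$, we may assume that it equals $j$.
Then $\mu>aS$ and $\lambda(y)=\mu$.
In particular, $y$ determines $j$ and the $z_i$.

For $|h|\leq aS$ we get $\psi(y,h)=j$.
If $\gcd(h,j)=1$, then $(y,h)$ is primitive, since $\psi$ is integer-valued on $N$.
The range of $h$ contains at least $\lfloor2S/3\rfloor\geq S/3$ disjoint complete residue systems modulo $j$.
The sum of Euler's totient function over $2a<j\leq3a$ is $\gtrsim a^2$.
Using \eqref{eq:sylvester}, we conclude that
\[\#A_1\gtrsim a^2S\prod_{i=2}^{n-1}aS_{i-1}=a^nS_1\cdots S_{n-1}\geq a^n\prod_{i=1}^{n-1}c_i^{2^{n-i}-1}=\Phi_{n,r}(a,b),\]
and $\Phi_{n,r}(a,b)\asymp\Omega$.
\end{claimproof}

Now let $A_0\subseteq A\subseteq A_0\cup A_1$.
Every $v\in A$ satisfies $\delta\tau\psi(v)<\omega(v)$.
This remains true for $\psi_\eta=\psi+\eta|\cdot|$, where $|\cdot|$ is a Euclidean norm and $\eta>0$ is small.
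The body $\{\psi_\eta\leq1\}$ is strictly convex, so the points $v/\psi_\eta(v)$ with $v\in A$ are the vertices of their convex hull.
For general numbers $q_v$ slightly larger than $\psi_\eta(v)$, the points $v/q_v$ are therefore the vertices of a simplicial polytope.
This polytope lies in $\{\psi\leq1\}$ and contains the origin in its interior.

Let $X_A$ be the toric variety of its face fan, and let $\Delta=\sum_{v\in A}(\omega(v)-\delta\tau q_v)D_v\geq0$.
Then $\phi_{K_t}$ is strictly convex with respect to the fan, and $\phi_{K_t}\geq\delta\tau\psi\geq\delta\omega$ on $N\setminus\{0\}$.
Thus $X_A$ is projective and $\bQ$-factorial of Picard number $\#A-n$, the divisor $-K_t$ is ample, and $(X_A,\cF_W,\Delta,t)$ is $\delta$-lc.
\end{example}

The matching upper bound comes from slicing repeatedly along the direction given by Lemma~\ref{lem:flat}.
The estimate on hyperplanes is included to make the induction work.

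\begin{proposition}\label{prop:points}
Let $0\leq r<n$, where now $n\geq1$, and let $1\leq a\leq b$.
Let $V\subseteq N_\bR$ be a subspace of dimension at most $r$, and let $\psi$ be a gauge with $\psi\geq1$ on $N\setminus\{0\}$.
Put
\[A=\{v\in N\mid\psi(v)\leq a\},\qquad B=\{v\in N\cap V\mid\psi(v)\leq b\},\qquad\Phi=\Phi_{n,r}(a,b).\]
If $\on{Cone}(A\cup B)=N_\bR$, then:
\begin{enumerate}
\item $\#A\lesssim\Phi$;
\item $\#(A\cap H)\lesssim\Phi/a$ for every affine hyperplane $H$;
\item $\#B\lesssim\Phi/a$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$.
If $r=0$, then $B=\{0\}$ and we may assume $b=a$.
If $n=1$, then $r=0$, $\Phi=a$, and the assertions are clear.

Let $n\geq2$, and take $m$ and $\kappa$ from Lemma~\ref{lem:flat}.
Set
\[a'=2\kappa ab,\qquad b'=2\kappa b^2,\qquad r'=\max\{r-1,0\}<n-1.\]
Let $V'=V\cap m^\perp$ if $m|_V\neq0$, and $V'=0$ otherwise.
In both cases $\dim V'\leq r'$.
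Let $A'$ and $B'$ be the sets defined in the lattice $N\cap m^\perp$ by $\psi$, $V'$, $a'$, and $b'$.
Comparing exponents shows that
\[\Phi':=\Phi_{n-1,r'}(a',b')=(2\kappa)^{2^{n-1}-1}\,\Phi/a.\]

When $m(x)m(y)<0$, define $x*y=|m(y)|x+|m(x)|y\in m^\perp$.
It satisfies $\psi(x*y)\leq2\kappa\psi(x)\psi(y)$.
For $x,y\in A\cup B$, it follows that $x*y\in A'$ if one of $x,y$ lies in $A$, and that $x*y\in B'$ if both lie in $B$.
Also $(A\cup B)\cap m^\perp\subseteq A'$, as $b\leq a'$.
These vectors generate the cone $\on{Cone}(A\cup B)\cap m^\perp=m^\perp$.
Hence the induction hypothesis applies to $A'$ and $B'$.

Fix $y_+,y_-\in A\cup B$ with $m(y_+)>0>m(y_-)$.
For $j\in\bZ$, call $L_j=\{m=j\}$ a \emph{level}, and define an affine isomorphism $p_j\colon L_j\to m^\perp$ by
\[p_j(x)=x*y_-\ \ (j>0),\qquad p_0(x)=x,\qquad p_j(x)=x*y_+\ \ (j<0).\]
Then $p_j(A\cap L_j)\subseteq A'$ and $p_j(B\cap L_j)\subseteq A'\cup B'$.
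Since $|m|\leq\kappa\psi$, the set $A$ meets $O(a)$ levels and $B$ meets $O(b)$ levels.
\begin{enumerate}
\item We have $\#A\lesssim a\,\#A'\lesssim a\Phi'\lesssim\Phi$.
\item If $H$ is parallel to $m^\perp$, then $\#(A\cap H)\leq\#A'\lesssim\Phi'$.
Otherwise each $p_j(H\cap L_j)$ is an affine hyperplane of $m^\perp$, so $\#(A\cap H)\lesssim a\Phi'/a'\leq\Phi'$.
\item If $m|_V=0$, then $B\subseteq A'$ and $\#B\lesssim\Phi'$.
Otherwise $\dim(V\cap L_j)\leq n-2$, so $p_j(V\cap L_j)$ lies in an affine hyperplane $H_j$ of $m^\perp$.
Then $p_j(B\cap L_j)\subseteq(A'\cap H_j)\cup B'$, and $\#B\lesssim b\Phi'/a'\leq\Phi'$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:count}
Let $\cX$ and $\cX'$ be as in the introduction. Then:
\begin{enumerate}
\item $\on{rank}\on{Cl}(X)\lesssim\Omega$ for every $X\in\cX$.
\item $\log\#\cX'\lesssim\Omega$.
\item $\log\#\cX\lesssim\Omega\log(2/\tau)$.
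\item If $\delta\leq\frac18$, then some $X\in\cX$ has Picard number $\gtrsim\Omega$, and $\log\#\cX\geq\log\#\cX'\gtrsim\Omega$.
This remains true if we require that $X$ be $\bQ$-factorial, $\Delta$ torus-invariant, and $-K_t$ ample.
\end{enumerate}
\end{theorem}
\begin{proof}
If $r=0$, then $K_t=\tau(K_X+\Delta/\tau)$, and the set $\cX$ does not depend on $t$.
In that case we assume $\tau=1$.
If $r\geq1$, then $2^n-2^{n-r}-r\geq1$.
So in all cases $1/(\delta\tau)\leq\Omega$.
Hence $\Lambda=(\delta\tau)^{-(2^n-1)}$ satisfies
\[\Omega\leq\Lambda,\qquad\log(2\Lambda)\lesssim\log(2\Omega),\qquad\log(2\Lambda/\Omega)\lesssim\log(2/\tau).\]

(1) Take $\psi$ from Lemma~\ref{lem:gauge}.
Apply Proposition~\ref{prop:points} with $a=1/\delta$, $b=1/(\delta\tau)$, and $V$ the real span of $W\cap N$.
All ray generators lie in $A\cup B$, so $\on{rank}\on{Cl}(X)<\#\Sigma(1)\lesssim\Omega$.

(2) We keep this notation.
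Proposition~\ref{prop:points}, applied with rank $0$, gives
\begin{equation}\label{eq:crude}
\#\{v\in N\mid\psi(v)\leq nb\}\lesssim\Lambda.
\end{equation}
The parallelepiped spanned by any $n$ elements of $A\cup B$ lies in $\{\psi\leq nb\}$.
So their determinant has absolute value $O(\Lambda)$.
Choose $n$ linearly independent elements of $A\cup B$, and choose a basis of $N$ that puts their matrix in Hermite normal form.
Its entries are then $O(\Lambda)$.
By Cramer's rule, $A\cup B$ now lies in a fixed box of side $O(\Lambda^2)$.

By (P1) and Proposition~\ref{prop:points} for $(na,nb)$, the polytopes $\on{conv}(A)$ and $\on{conv}(B)$ have normalized volume $O(\Omega)$.
By (P2), they have $O(\Omega^{(n-1)/(n+1)})$ vertices.
These vertices determine $A=\on{conv}(A)\cap N$ and $B=\on{conv}(B)\cap N$.
The logarithm of the number of possible pairs $(A,B)$ is therefore
\[O\big(\Omega^{(n-1)/(n+1)}\log(2\Lambda)\big)=O(\Omega).\]
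Since $A\cup B$ has $2^{O(\Omega)}$ subsets, (2) follows.

(3) We fix the rays and count projective fans by means of GKZ vectors, an idea used for triangulations in \cite[Section 3]{DMR20}.
Let $J=\{0\}\cup\{v_\rho\mid\rho\in\Sigma(1)\}$ and $k=\#J\lesssim\Omega$.
By (P1) and \eqref{eq:crude}, we have $\on{Vol}(\on{conv}J)\lesssim\Lambda$.

A strictly convex support function on $\Sigma$ assigns heights to $J$.
The lower convex envelope $G$ of these heights agrees with the support function near the origin.
Hence the regular subdivision of $\on{conv}J$ defined by $G$ determines $\Sigma$.
Choose a regular triangulation $T$ of $J$ refining this subdivision.
By (P3), $T$ is determined by $k$ non-negative integers with sum $O(\Lambda)$.

The triangulation $T$ has $O(\Lambda)$ interior walls.
For a continuous function that is affine on each simplex of $T$, the bend across a wall is a linear form in its values at the vertices.
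Our subdivision is obtained by erasing the walls whose forms vanish at $G$.
This set of walls is determined by the span of their forms, hence by at most $k$ of its members.

Consequently, the number of choices for $T$, and the number of choices for the subdivision once $T$ is given, are both at most
\[\sum_{j\leq k}\binom{O(\Lambda)}j\leq\exp\big(O(\Omega\log(2\Lambda/\Omega))\big).\]
Together with (2), this proves (3).

(4) We use Example~\ref{ex:rays}.
The variety $X_{A_0\cup A_1}$ has Picard number $\gtrsim\Omega$.
Let $k=\#A_1\geq1$.
There are $2^k$ sets $A$ between $A_0$ and $A_0\cup A_1$.
Each is $\on{GL}(N)$-equivalent to at most $(k+n+2)^n$ of them, because a linear map is determined by the images of $n$ independent vectors.
Sets of different cardinalities are inequivalent.
So there are at least $\max\{2,\,2^k(k+n+2)^{-n}\}$ classes, and $\log\#\cX'\gtrsim k\gtrsim\Omega$.
Finally, isomorphic projective toric varieties have isomorphic fans, since the maximal tori of $\on{Aut}^0(X)$ are conjugate.
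Thus $\#\cX\geq\#\cX'$.
\end{proof}

\section{Boundedness with two parameters}
In this section, $\Delta$ is torus-invariant, $t_1,t_2\in[0,1)$, and $\tau_i=1-t_i$.
We write $\phi_i$ for the support function of $K_{t_i}$.

\begin{example}[An unbounded family]\label{ex:unbounded}
Suppose that $\tau_1\leq(1-\delta)\tau_2$; for instance, $\delta=t_1=\frac12$ and $t_2=0$.
Let $X=\mathbb F_k\times(\bP^1)^{n-2}$, where $\mathbb F_k$ is a Hirzebruch surface, and let $C$ be the pullback of the negative section.
Let $W$ be an $r$-dimensional subspace of the hyperplane $\sum_i\pi^ix_i=0$.
Since $\pi$ is transcendental, $W\cap N=\{0\}$, and so $K_{\cF_W}=0$.

For $\Delta=\tau_1C$, the divisor $-K_{t_1}=-\tau_1(K_X+C)$ is ample.
On every ray generator we have $\phi_2\geq\tau_2-\tau_1\geq\delta\tau_2$.
As $X$ is smooth, the same bound holds on $N\setminus\{0\}$.
Hence $(X,\cF_W,\Delta,t_2)$ is $\delta$-lc.
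These varieties are unbounded, since $h^0(X,\cT_X)\to\infty$ as $k\to\infty$.
\end{example}

\begin{theorem}\label{thm:range}
Consider the toric $(X,\cF)$ of dimension $n\geq2$ and rank $r<n$ admitting a torus-invariant $\Delta\geq0$ such that $-K_{t_1}$ is ample and $(X,\cF,\Delta,t_2)$ is $\delta$-lc.
They form a bounded set if and only if $\tau_1>(1-\delta)\tau_2$.
Those with $\Delta=0$ form a bounded set for all $t_1,t_2$.
Both statements also hold with ``nef'' in place of ``ample''.
\end{theorem}
\begin{proof}
The inequality is necessary by Example~\ref{ex:unbounded}.
For the other assertions, it suffices to show that $(X,\cF,\Delta,t_1)$ is $\delta'$-lc for some $\delta'>0$ depending only on $\delta,t_1,t_2$.
Indeed, Theorem~\ref{thm:count} then leaves finitely many $X$, and the toric foliations on each are parametrized by a Grassmannian.

We have $\phi_1(v_\rho)=\phi_2(v_\rho)$ if $v_\rho\in W$, and $\phi_1(v_\rho)=\phi_2(v_\rho)+\tau_1-\tau_2$ otherwise.
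If $\tau_1\geq\tau_2$, then $\phi_1\geq\phi_2$, and Lemma~\ref{lem:criterion} allows us to take $\delta'=\delta\tau_2/\tau_1$.

Suppose that $(1-\delta)\tau_2<\tau_1<\tau_2$, and put $\gamma=1-\frac{\tau_2-\tau_1}{\delta\tau_2}\in(0,1)$.
Since $\phi_2(v_\rho)\geq\delta\tau_2$, we have $\phi_1\geq\gamma\phi_2$ on the rays, and hence everywhere.
So we may take $\delta'=\gamma\delta$.
If $\Delta=0$ and $\tau_1<\tau_2$, the same argument works with $\gamma=\tau_1/\tau_2$.
\end{proof}

\appendix
\section{Volumes of foliated surfaces}
In this appendix, nothing is assumed to be toric.
As in the approach of Jiang and Zou \cite{JZ24} to ordinary Fano varieties, we subtract many fibers of a fibration from $-K_t$ and control the singularities on the general fiber.
We use the following known results, where $Y$ is a smooth projective surface.

\begin{itemize}
\item[(S1)] If $\cG$ is a rank one foliation on $Y$ and $K_\cG$ is not pseudo-effective, then $\cG$ is induced by a $\bP^1$-fibration after blowing up $Y$ (Miyaoka; see \cite[Chapter 7]{Bru15}).
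\item[(S2)] Let $L$ be a nef $\bR$-divisor and $H$ an ample $\bQ$-divisor with $K_Y\cdot H<0$.
Then a general point of $Y$ lies on a rational curve $F$ with $L\cdot F\leq4(L\cdot H)/(-K_Y\cdot H)$ (Miyaoka--Mori; see \cite[Theorem II.5.8]{Kol96}).
\item[(S3)] Let $\cH$ be the foliation induced by a $\bP^1$-fibration on $Y$ with general fiber $F$.
Let $B$ be a horizontal divisor with coefficients in $[0,1]$, and let $P$ be nef.
If $(K_\cH+B+P)\cdot F\geq0$, then $K_\cH+B+P$ is pseudo-effective.
This is \cite[Theorem 3.4]{CP19} when $P=0$ and $B$ is a $\bQ$-divisor on a log resolution.
To obtain the stated form, add a small ample class to $P$, represent the sum by a general divisor with small coefficients, perturb to rational coefficients, push forward from a log resolution, and pass to the limit.
\item[(S4)] Let $\cG$ be a rank one foliation on a normal $\bQ$-factorial projective surface, and let $C$ be an irreducible curve.
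Then $K_\cG\cdot C\geq-2$ if $C$ is invariant, and $(K_\cG+C)\cdot C\geq0$ otherwise.
This is the effectivity of the different in foliation adjunction \cite{CS25}.
\end{itemize}

\begin{theorem}\label{thm:surface}
Let $\cF$ be a foliation of rank one on a normal projective surface $X$.
If $(X,\cF,\Delta,t)$ is $\delta$-lc and $-K_t$ is nef, then $K_t^2\leq256\tau/\delta$.
\end{theorem}
\begin{proof}
Let $Y\to X$ be a resolution, $\cG$ the pullback of $\cF$, and $L$ the pullback of $-K_t$.
Write
\[tK_\cG+\tau K_Y+\Gamma^+-\Gamma^-=-L,\]
where $\Gamma^\pm\geq0$ have no common component.
Then $\Gamma^-$ is exceptional, so $L\cdot\Gamma^-=0$.
Every curve $E$ has coefficient at most $(1-\delta)(\tau+t\iota(E))$ in $\Gamma^+$.
Suppose that $L^2>256\tau/\delta$.

\begin{claim}
After blowing up $Y$, there is a $\bP^1$-fibration $f\colon Y\to Z$, with foliation $\cH$ and general fiber $F$, such that $d=L\cdot F>0$ and one of the following holds:
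\[\textnormal{(a)}\ \ \cG=\cH\text{ and }d<8;\qquad\qquad\textnormal{(b)}\ \ \cG\neq\cH\text{ and }d<8\tau.\]
\end{claim}
\begin{claimproof}
For any fibration, $d>0$ because $L$ is big.
We have $L^2\leq-tK_\cG\cdot L-\tau K_Y\cdot L$.
If $-tK_\cG\cdot L\geq L^2/2$, then (S1) gives a fibration with $\cG=\cH$.
By (S3), $K_\cG+\frac2dL$ is pseudo-effective, and intersecting with $L$ gives $d\leq4$.

Otherwise $-\tau K_Y\cdot L>L^2/2$.
By (S2) with $H$ close to $L$, a very general point lies on a rational curve $F$ with $L\cdot F<8\tau$.
Such a curve is free, so $F^2\geq0$ and $K_Y\cdot F\leq-2$.
The Hodge index theorem gives $L^2F^2<64\tau^2<L^2$, so $F^2=0$.
By adjunction $F$ is smooth, and hence it is a fiber of a $\bP^1$-fibration.
\end{claimproof}

Let $s=128\tau/(\delta d)$ and $\theta=\delta/8$.
Since $(L-sF)^2>0$ and $(L-sF)\cdot F>0$, we can write $L\equiv sF+D$ with $D\geq0$.
The horizontal components of $D$ have coefficient at most $d$.
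Let $B$ be the horizontal part of $\Gamma^++\theta D$.
In both cases, every curve $E$ has coefficient at most $\tau+t\iota(E)$ in $B$; in case (a) we use that horizontal curves are non-invariant.
Put
\[\Xi=tK_\cG+\tau K_Y+B+(1-\theta)L.\]
Then $\Gamma^--\Xi-\theta sF$ is numerically equivalent to an effective vertical divisor.
Hence
\begin{equation}\label{eq:xi}
\Xi\cdot F\geq0,\qquad\Xi\cdot L\leq-\theta sd=-16\tau.
\end{equation}
The class $R=K_Y-K_\cH+2F$ is also numerically equivalent to an effective vertical divisor, because $K_Y-K_\cH$ is the sum of $f^*K_Z$ and the ramification divisor.

In case (a), we have $\Xi+2\tau F=(K_\cH+B+(1-\theta)L)+\tau R$.
This is pseudo-effective by (S3).
So $\Xi\cdot L\geq-2\tau d>-16\tau$, contradicting \eqref{eq:xi}.

In case (b), write $B=B_0+B_1$, where $B_0$ is the $\cG$-invariant part.

\begin{claim}
$K_\cG+B_1+2F\equiv P+V$, where $P$ is nef and $V\geq0$ is vertical.
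\end{claim}
\begin{claimproof}
The map $\cG\to f^*\cT_Z$ is non-zero, so $K_\cG+B_1+2F$ is pseudo-effective.
Let $P+V$ be its Zariski decomposition.
The vertical components of $V$ form a negative definite configuration inside fibers of a $\bP^1$-fibration.
They can therefore be contracted to rational singularities on a $\bQ$-factorial projective surface $Y'$.
We denote pushforwards to $Y'$ by primes.

Suppose that $V'\neq0$.
Then it has a component $C$ with $C^2<0$ and
\[(K_{\cG'}+B_1'+2F')\cdot C=V'\cdot C<0.\]
As $C$ is horizontal, $F'\cdot C\geq1$.
If $C$ is invariant, then $B_1'\cdot C\geq0$.
If it is not, then $B_1'\cdot C\geq C^2$.
Either way, the displayed inequality contradicts (S4).
\end{claimproof}

It follows that
\[\Xi+2F\equiv\tau\Big(K_\cH+B_1+\frac{B_0}\tau+\frac{tP+(1-\theta)L}\tau\Big)+tV+\tau R.\]
The divisor $B_1+B_0/\tau$ has coefficients in $[0,1]$, and the class in parentheses has degree $(\Xi\cdot F)/\tau\geq0$ on $F$.
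By (S3), $\Xi+2F$ is pseudo-effective.
So $\Xi\cdot L\geq-2d>-16\tau$, which again contradicts \eqref{eq:xi}.
\end{proof}

\end{document}
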